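\documentclass[11pt]{article}

\usepackage[right=3cm,left=3cm,textheight=22cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Wmin}{W_{\mathrm{min}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Optimal Bound on the Support of Global Minimisers\\
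for the Interaction Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Ca\~nizo, Carrillo and Patacchini bounded the diameter of the global
  minimisers of an unstable interaction energy by a quantity of order
  $r/m$. Here $r$ is a range of the potential and $m\in(0,1]$ measures
  its distance from stability. We determine the best possible bound in
  terms of these two numbers. It is independent of the dimension, is
  given by an extremal problem for convex polygons, and is at most
  $(4\pi^2/m)^{1/3}r$. The only requirements on the potential are lower
  semi-continuity and instability. The bound is optimal in every
  dimension and for every $m\in(0,1)$, even among smooth radial
  potentials; in particular, the exponent $1/3$ and the constant
  $4\pi^2$ are sharp. The proof converts the second variation of the
  energy into a convex polygon, to which the affine isoperimetric
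  inequality applies. The estimate extends to local minimisers.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

A large group of particles which repel at short range and attract at
long range may spread out indefinitely, or may settle into a cluster
whose size does not grow with the number of particles. Both behaviours
occur in models of swarming, where they are separated by the threshold
of H-stability \cite{DCBC}. This paper determines how large the cluster
can be at a given distance from that threshold.

For a potential $W\colon\R^d\to\R\cup\{+\infty\}$, $d\ge1$, consider the
\emph{interaction energy}
\begin{equation}
  \label{eq:energy}
  E(\rho)=\frac12\iint W(x-y)\dd\rho(x)\dd\rho(y)
\end{equation}
on the set $\PP(\R^d)$ of Borel probability measures. A \emph{global
minimiser} is a measure at which $E_*:=\inf_{\PP(\R^d)}E$ is attained.
We write $E_W$ when the potential needs to be specified. We make two
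assumptions.

\begin{hyp}
  \label{hyp:lsc}
  The potential $W$ is even and lower semi-continuous.
\end{hyp}

\begin{hyp}
  \label{hyp:unstable}
  The lower limit $W_\infty:=\liminf_{|x|\to\infty}W(x)$ belongs to
  $\R\cup\{+\infty\}$, and $2E_*<W_\infty$.
\end{hyp}

Evenness is only a normalisation, since $W$ and its even part have the
same energy. Lower semi-continuity and $W_\infty>-\infty$ imply that
$\Wmin:=\inf W$ is finite, so \eqref{eq:energy} makes sense. Hypothesis
\ref{hyp:unstable} is the \emph{instability} condition of \cite{CCP},
with a lower limit in place of a limit. It can be quantified as follows.

\begin{defn}[Range and margin]
  \label{defn:margin}
  Choose $A\in\R$ and $r>0$ such that
  \begin{equation}
    \label{eq:range}
    A>2E_*\qquad\text{and}\qquad W(x)\ge A\quad\text{whenever }|x|>r.
  \end{equation}
  We call $r$ a \emph{range} of $W$, and
  \begin{equation}
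    \label{eq:margin}
    m:=\frac{A-2E_*}{A-\Wmin}\in(0,1]
  \end{equation}
  the corresponding \emph{margin of instability}.
\end{defn}

Every $A$ with $2E_*<A<W_\infty$ admits such an $r$.

Ca\~nizo, Carrillo \& Patacchini \cite[Theorem 1.4]{CCP} assumed in
addition that $W$ is locally integrable, has a limit at infinity, and is
strictly increasing in each coordinate once that coordinate exceeds some
$R_6>0$. They proved that global minimisers exist and that their
supports have diameter at most
\begin{equation}
  \label{eq:old}
  K=\sqrt d\,\bigl(4r+(\lceil1/m\rceil-1)(4r+2R_6)\bigr)
  \ \ge\ \frac{4\sqrt d\,r}{m};
\end{equation}
see \cite[Lemmas 2.6 and 2.9]{CCP}. (Their $m$ is computed from the
minimal energy in a large ball, and so is no larger than
\eqref{eq:margin}.) The best constant which can replace $K$ turns out to
come from plane geometry.

\begin{defn}[Ears and the function $N$]
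  \label{defn:N}
  All convex polygons below have interior angles less than $\pi$ and
  vertices listed anticlockwise. The \emph{ear} at a vertex is the
  triangle formed by that vertex and its two neighbours. For
  $m\in(0,1]$, let $N(m)$ be the largest integer $n\ge1$ for which there
  is a convex polygon $\gamma_0\gamma_1\dots\gamma_{n+1}$ of area $1$
  whose ears at $\gamma_1,\dots,\gamma_n$ all have area at least $m$.
\end{defn}

A triangle shows that $n=1$ is always admissible, and $N$ is clearly
non-increasing. We show in Lemma \ref{lem:N} that
\begin{equation}
  \label{eq:Nbounds}
  \Bigl\lfloor\Bigl(\frac{4\pi^2}{m}\Bigr)^{1/3}\Bigr\rfloor-2
  \ \le\ N(m)\ \le\
  \Bigl\lfloor\Bigl(\frac{4\pi^2}{m}\Bigr)^{1/3}\Bigr\rfloor .
\end{equation}

The two main results are a bound and its optimality.

\begin{thm}
  \label{thm:main}
  Let $W$ satisfy Hypotheses \ref{hyp:lsc} and \ref{hyp:unstable}, and
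  let $r$ and $m$ be as in Definition \ref{defn:margin}. Then $E$ has a
  global minimiser, and every global minimiser $\rho$ satisfies
  \begin{equation}
    \label{eq:main}
    \diam(\supp\rho)\ \le\ N(m)\,r\ \le\
    \Bigl(\frac{4\pi^2}{m}\Bigr)^{1/3}r .
  \end{equation}
\end{thm}

\begin{thm}
  \label{thm:optimal}
  Let $d\ge1$ and $m_0,\varepsilon\in(0,1)$. There is a radial potential
  $W\in C^\infty(\R^d)$, which increases strictly to $+\infty$ with
  $|x|$ outside a ball, such that:
  \begin{enumerate}[(i)]
  \item condition \eqref{eq:range} holds with $A=0$ and $r=1$, and the
    margin is at least $m_0$;
  \item every global minimiser $\rho$ satisfies
    $\diam(\supp\rho)>N(m_0)-\varepsilon$.
  \end{enumerate}
\end{thm}

After a dilation, these theorems say that $N(m_0)\,r$ is exactly the
supremum of the diameters of minimisers, over all potentials with range
$r$ and margin at least $m_0$. The potentials in Theorem
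\ref{thm:optimal} satisfy all the hypotheses of \cite{CCP}, so the
supremum is the same in the class considered there. By
\eqref{eq:Nbounds}, the last expression in \eqref{eq:main} exceeds it by
less than $3r$.

\begin{rem}
  Since $(4\pi^2)^{1/3}<4$, the bound \eqref{eq:main} is smaller than
  \eqref{eq:old} for all values of the parameters. It can be used
  without knowing $E_*$, because any trial measure with energy below
  $A/2$ gives a positive lower bound on $m$. Optimality refers to the
  class of potentials with given $r$ and $m$: an individual potential
  may have much smaller minimisers.
\end{rem}

The proof of \eqref{eq:old} counts disjoint balls, each of which carries
mass at least $m$ by the Euler--Lagrange equation. We use the second
variation as well. It yields a Poincar\'e inequality for $\rho$ in which
$W$ appears only through $r$ and $m$ (Lemma \ref{lem:poincare}). Cutting
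space into slabs of width $r$ turns this into a lower bound for the first
eigenvalue of a tridiagonal matrix built from the masses of the slabs.
Two solutions of the corresponding three-term recurrence are the
coordinates of the vertices of a convex polygon, and the eigenvalue is
the relative area of its ears (Lemma \ref{lem:polygon}). This leads to
Theorem \ref{thm:main}.

For Theorem \ref{thm:optimal} we reverse these steps. The difficulty is
to obtain a prescribed matrix of interactions from a \emph{radial}
potential without creating better competitors in $\R^d$. We overcome it
with a rigidity property of algebraically independent points (Lemma
\ref{lem:rigid}).

Only small perturbations are used in the upper bound, so it also applies
to local minimisers. Let $d_q$ be the Wasserstein distance of order $q$.
We call $\rho$ a \emph{$d_q$-local minimiser} if $E(\mu)\ge E(\rho)$ for
all $\mu\in\PP(\R^d)$ with $d_q(\mu,\rho)$ small enough. The following
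makes the compactness statement of \cite[Corollary 2.11]{CCP}
quantitative.

\begin{cor}
  \label{cor:local}
  Let $W$ satisfy Hypotheses \ref{hyp:lsc} and \ref{hyp:unstable}, let
  $A$ and $r$ satisfy \eqref{eq:range}, and let $1\le q<\infty$. Every
  $d_q$-local minimiser $\rho$ with $2E(\rho)<A$ satisfies
  \eqref{eq:main} with $m$ replaced by
  \begin{equation}
    \label{eq:mrho}
    m(\rho):=\frac{A-2E(\rho)}{A-\Wmin}.
  \end{equation}
\end{cor}

We now compare these results with other work. At the same time as
\cite{CCP}, Simione, Slep\v{c}ev \& Topaloglu \cite{SST} used
concentration compactness to characterise the existence of minimisers
for locally integrable radial potentials with a limit at infinity. The
closest later results are those of Shu and of Carazzato, Pratelli \&
Topaloglu. Shu \cite[Theorem 1.1]{Shu} removed the monotonicity
assumption from the theorem of \cite{CCP}, keeping local integrability
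and the limit at infinity. His uniform bound on the diameter is stated
with an unspecified constant depending on $W$. Carazzato, Pratelli \&
Topaloglu \cite{CPT} work with locally integrable potentials and a lower
limit at infinity. They show that each minimiser is compactly supported,
and obtain minimisers as limits of particle configurations. Thus the
qualitative content of Theorem \ref{thm:main} is only a modest extension
of what is known. The contribution here is the bound \eqref{eq:main}
together with its optimality. To our knowledge, even the correct power of
$m$ had not been identified.

Several ingredients have a history. The Euler--Lagrange equation is in
\cite[Theorem 4]{BCLR}. The non-negativity of the second variation on the
support of a minimiser goes back at least to Bj\"orck \cite{Bjorck}, and
was used in \cite{CFP} to study the small-scale structure of minimisers.
Inequalities for the ears of a convex polygon go back to R\'enyi \&
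Sulanke \cite{RS}, and polygons with equal ears are studied in \cite{CTS}
as a discrete form of affine geometry. Lemma \ref{lem:rigid} is in the
spirit of the reconstruction of generic configurations from their
distances \cite{BK}, although here a distance may be used any number of
times. The deduction of existence from a uniform diameter bound follows
\cite{CCP}. Apart from textbook facts, the only result used without proof
is the affine isoperimetric inequality \eqref{eq:blaschke}.

Section \ref{sec:size} contains the proofs of Theorem \ref{thm:main} and
Corollary \ref{cor:local}. In Section \ref{sec:examples} we apply the
bound to Morse potentials and then prove Theorem \ref{thm:optimal}.

\section{Size of minimisers}
\label{sec:size}

In this section $W$ satisfies Hypotheses \ref{hyp:lsc} and
\ref{hyp:unstable}, and $A$ and $r$ are fixed as in \eqref{eq:range}.

\subsection{A Poincar\'e inequality for minimisers}

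We say that $\rho\in\PP(\R^d)$ is \emph{minimal under reweighting} if,
for every bounded, compactly supported Borel function $g$ with
$\int g\dd\rho=0$, one has
\[
  E\bigl((1+\varepsilon g)\rho\bigr)\ge E(\rho)
  \qquad\text{for all $\varepsilon\in\R$ close enough to $0$.}
\]
Global minimisers have this property. So do minimisers among the
probability measures supported in a given closed set. We write
$\Var_\rho(f)=\int f^2\dd\rho-(\int f\dd\rho)^2$.

\begin{lem}
  \label{lem:poincare}
  Let $\rho$ be minimal under reweighting, with $2E(\rho)<A$. Then every
  bounded Borel function $f$ satisfies
  \begin{equation}
    \label{eq:poincare}
    m(\rho)\Var_\rho(f)\le\frac12\iint_{|x-y|\le r}
    \bigl(f(x)-f(y)\bigr)^2\dd\rho(x)\dd\rho(y).
  \end{equation}
\end{lem}

\begin{proof}
  The function $W(x-y)$ is $\rho\otimes\rho$-integrable, as it is bounded
  below and $E(\rho)$ is finite. Expanding $E((1+\varepsilon g)\rho)$ in
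  $\varepsilon$ gives
  \begin{equation}
    \label{eq:variations}
    \int g\,(W*\rho)\dd\rho=0,\qquad
    \iint W(x-y)g(x)g(y)\dd\rho(x)\dd\rho(y)\ge0
  \end{equation}
  for bounded, compactly supported $g$ of mean zero. These relations
  extend to all bounded $g$ of mean zero. Indeed, we may apply them to
  $(g-c_R)\chi_{B(0,R)}$, where $c_R$ is the $\rho$-average of $g$ over
  $B(0,R)$, and let $R\to\infty$ by dominated convergence. The first
  relation then shows that $W*\rho$ is constant $\rho$-almost everywhere,
  and the constant must be $2E(\rho)$.

  Take $g=f-\int f\dd\rho$. Expanding the square and using the second
  relation, we get
  \[
    \frac12\iint W(x-y)\bigl(g(x)-g(y)\bigr)^2\dd\rho(x)\dd\rho(y)
    \le\int g^2\,(W*\rho)\dd\rho=2E(\rho)\Var_\rho(f).
  \]
  On the other hand, $W(z)\ge A-(A-\Wmin)\chi_{\{|z|\le r\}}$ for all
  $z$. The left-hand side is therefore at least
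  \[
    A\Var_\rho(f)-\frac{A-\Wmin}{2}\iint_{|x-y|\le r}
    \bigl(f(x)-f(y)\bigr)^2\dd\rho(x)\dd\rho(y).
  \]
  Rearranging gives \eqref{eq:poincare}.
\end{proof}

\subsection{Spectral gaps and convex polygons}

We next study a discrete form of \eqref{eq:poincare}. For $n\ge1$ let
$\Delta_n$ be the set of vectors $p=(p_0,\dots,p_n)$ with strictly
positive entries and sum $1$. For $p\in\Delta_n$, let $\lambda(p)$ be the
largest number such that
\begin{equation}
  \label{eq:gap}
  \lambda(p)\sum_{k=0}^np_k(f_k-\bar f)^2
  \le\sum_{k=1}^np_{k-1}p_k(f_k-f_{k-1})^2
  \qquad\text{for all }f\in\R^{n+1},
\end{equation}
where $\bar f=\sum_kp_kf_k$. The \emph{relative area} of an ear is its
area divided by that of the polygon.

\begin{lem}
  \label{lem:polygon}
  Let $n\ge1$ and $\mu>0$. The following are equivalent:
  \begin{enumerate}[(i)]
  \item there is $p\in\Delta_n$ with $\lambda(p)\ge\mu$;
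  \item there is a convex polygon $\gamma_0\dots\gamma_{n+1}$ whose ears
    at $\gamma_1,\dots,\gamma_n$ have relative area at least $\mu$.
  \end{enumerate}
\end{lem}

\begin{proof}
  \underline{Step 1: a tridiagonal matrix.} Given $p\in\Delta_n$, define
  $B\colon\R^{n+1}\to\R^n$ by
  \[
    (Bg)_k=\sqrt{p_{k-1}}\,g_k-\sqrt{p_k}\,g_{k-1},\qquad1\le k\le n.
  \]
  Its kernel is spanned by $(\sqrt{p_k})_k$, so it has rank $n$. With
  $g_k=\sqrt{p_k}f_k$, the right-hand side of \eqref{eq:gap} is $|Bg|^2$,
  and the sum on the left is the squared distance from $g$ to $\ker B$.
  Hence $\lambda(p)$ is the least non-zero eigenvalue of $B^{\mathsf T}B$.
  Equivalently, it is the least eigenvalue of the positive definite
  tridiagonal matrix $J=BB^{\mathsf T}$, whose entries are
  \[
    J_{kk}=p_{k-1}+p_k,\qquad
    J_{k,k+1}=J_{k+1,k}=-\sqrt{p_{k-1}p_{k+1}}.
  \]
  By the Perron--Frobenius theorem, applied to $cI-J$ with $c$ large,
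  this eigenvalue has an eigenvector $v^*$ with strictly positive
  entries.

  To any $v\in\R^n$ we associate the numbers
  $u_k=\sqrt{p_{k-1}p_k}\,v_k$ for $1\le k\le n$, and $u_0=u_{n+1}=0$.
  Then
  \begin{equation}
    \label{eq:Ju}
    \sqrt{p_{k-1}p_k}\,(Jv)_k
    =(p_{k-1}+p_k)u_k-p_{k-1}u_{k+1}-p_ku_{k-1},\qquad1\le k\le n.
  \end{equation}
  We also note that if $\gamma_0,\dots,\gamma_{n+1}\in\R^2$ satisfy
  $\det(\gamma_k,\gamma_{k+1})=p_k$ for $0\le k\le n$, then twice the
  signed area of the triangle $\gamma_{k-1}\gamma_k\gamma_{k+1}$ is
  \begin{equation}
    \label{eq:ear}
    a_k:=\det(\gamma_k-\gamma_{k-1},\gamma_{k+1}-\gamma_k)
    =p_{k-1}+p_k-\det(\gamma_{k-1},\gamma_{k+1}).
  \end{equation}

  \medskip
  \underline{Step 2: (i) implies (ii).} Write $\lambda=\lambda(p)$ and
  let $u$ be associated with $v^*$. Set $\gamma_0=(p_0/u_1,0)$ and
  $\gamma_1=(0,u_1)$, and define $\gamma_2,\dots,\gamma_{n+1}$ by
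  \begin{equation}
    \label{eq:recurrence}
    p_{k-1}\gamma_{k+1}+p_k\gamma_{k-1}=(p_{k-1}+p_k-\lambda)\gamma_k,
    \qquad1\le k\le n.
  \end{equation}
  By \eqref{eq:Ju} the numbers $u_k$ solve the same recurrence, so $u_k$
  is the second coordinate of $\gamma_k$. Taking the determinant of
  \eqref{eq:recurrence} with $\gamma_k$ gives
  $\det(\gamma_k,\gamma_{k+1})=p_k$ by induction. Taking it with
  $\gamma_{k-1}$ then gives
  $\det(\gamma_{k-1},\gamma_{k+1})=p_{k-1}+p_k-\lambda$, that is,
  $a_k=\lambda$.

  The points $\gamma_1,\dots,\gamma_n$ lie in the open upper half-plane,
  $\gamma_0$ and $\gamma_{n+1}$ lie on the horizontal axis, and all the
  determinants $\det(\gamma_k,\gamma_{k+1})$ are positive. The polar
  angles of $\gamma_0,\dots,\gamma_{n+1}$ thus increase strictly from $0$
  to $\pi$. Consequently these points are the vertices of a simple
  polygon of area $\frac12\sum_kp_k=\frac12$. Its boundary turns strictly
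  left at $\gamma_1,\dots,\gamma_n$ because $\lambda>0$, and at
  $\gamma_0$ and $\gamma_{n+1}$ because $u_1,u_n>0$. So the polygon is
  convex, and its ears at $\gamma_1,\dots,\gamma_n$ have relative area
  $\lambda\ge\mu$.

  \medskip
  \underline{Step 3: (ii) implies (i).} Scale the polygon to have area
  $\frac12$. Place it in the upper half-plane, with the side
  $\gamma_{n+1}\gamma_0$ on the horizontal axis and centred at the
  origin. Then $p_k:=\det(\gamma_k,\gamma_{k+1})$ defines an element of
  $\Delta_n$, and $a_k\ge\mu$ for $1\le k\le n$. The second coordinates
  $u_k$ of the vertices are associated with a vector $v$ with strictly
  positive entries. Any three vectors in the plane satisfy
  \[
    \det(\gamma_{k-1},\gamma_k)\,\gamma_{k+1}
    +\det(\gamma_k,\gamma_{k+1})\,\gamma_{k-1}
    =\det(\gamma_{k-1},\gamma_{k+1})\,\gamma_k .
  \]
  By \eqref{eq:Ju} and \eqref{eq:ear}, the second coordinate of this
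  identity says that $(Jv)_k=a_kv_k$. Therefore
  $\lambda(p)\,v^*\cdot v=v^*\cdot Jv\ge\mu\,v^*\cdot v$, and
  $\lambda(p)\ge\mu$.
\end{proof}

To estimate $N$ we use Blaschke's affine isoperimetric inequality (see
\cite{Blaschke}, and \cite[Section 10.5]{Schneider} for general convex
bodies). It states that if a convex body $\Omega\subset\R^2$ is bounded
by a piecewise $C^2$ curve $c$, traversed once, then
\begin{equation}
  \label{eq:blaschke}
  \Bigl(\int|\det(c'(t),c''(t))|^{1/3}\dd t\Bigr)^3\le8\pi^2|\Omega|.
\end{equation}

\begin{lem}
  \label{lem:N}
  The bounds \eqref{eq:Nbounds} hold for all $m\in(0,1]$. Moreover, if
  $m<1$, there is $p\in\Delta_{N(m)}$ with $\lambda(p)>m$.
\end{lem}

\begin{proof}
  Put $\xi=(4\pi^2/m)^{1/3}$, and note that $\xi>3$.

  \medskip
  \underline{Step 1: upper bound.} Let $\gamma_0\dots\gamma_{n+1}$ be a
  polygon as in Definition \ref{defn:N}. We must show that $n\le\xi$, and
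  may assume $n\ge3$.

  We claim that \emph{every} ear of the smaller polygon
  $\Pi=\gamma_1\dots\gamma_n$ has area at least $m$. Only the ears at
  $\gamma_1$ and $\gamma_n$ are new. By convexity, the distance to the
  line $\gamma_1\gamma_2$ first increases and then decreases along
  $\gamma_3,\dots,\gamma_n,\gamma_{n+1},\gamma_0$. Hence the triangle
  $\gamma_n\gamma_1\gamma_2$ is at least as large as the smaller of
  $\gamma_1\gamma_2\gamma_3$ and $\gamma_0\gamma_1\gamma_2$, and both of
  these have area at least $m$. The same argument applies at $\gamma_n$.

  For each vertex $\gamma$ of $\Pi$, let $M_-$ and $M_+$ be the midpoints
  of the two adjacent sides, and consider the parabolic arc
  \[
    c(t)=(1-t)^2M_-+2t(1-t)\gamma+t^2M_+,\qquad0\le t\le1.
  \]
  It is tangent to these sides at $M_-$ and $M_+$, so the $n$ arcs bound
  a convex body contained in $\Pi$. On each arc,
  $|\det(c',c'')|=4|\det(\gamma-M_-,M_+-\gamma)|$ is twice the area of
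  the ear at $\gamma$. Now \eqref{eq:blaschke} gives $2mn^3\le8\pi^2$,
  that is, $n\le\xi$.

  \medskip
  \underline{Step 2: lower bound.} If $\lfloor\xi\rfloor=3$ there is
  nothing to prove. Otherwise let $l=\lfloor\xi\rfloor-1\ge3$. The ears
  of a regular $l$-gon have relative area
  \[
    \frac4l\sin^2\frac\pi l
    \ \ge\ \frac{4\pi^2}{l^3}\Bigl(1-\frac{\pi^2}{3l^2}\Bigr)
    \ \ge\ \frac{4\pi^2}{l^3}\cdot\frac{l}{l+3}
    \ >\ \frac{4\pi^2}{(l+1)^3}\ \ge\ m,
  \]
  where we used $\pi^2(l+3)\le9l^2$. Cut off a small triangle at one
  vertex. The resulting polygon has $l+1$ vertices, and the ears at the
  $l-1$ old ones still have relative area greater than $m$. Thus
  $N(m)\ge l-1$.

  \medskip
  \underline{Step 3: strict inequality.} Let $m<1$ and $n=N(m)$. By Lemma
  \ref{lem:polygon} it suffices to find a convex polygon
  $\gamma_0\dots\gamma_{n+1}$ whose ears at $\gamma_1,\dots,\gamma_n$
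  have relative area strictly greater than $m$. For $n=1$ any triangle
  will do. For $n\ge2$, take a polygon as in Definition \ref{defn:N} and
  move $\gamma_0$ slightly, parallel to the line $\gamma_1\gamma_2$. This
  preserves convexity and the areas of the $n$ ears. Since
  $\gamma_1\gamma_2$ is not parallel to $\gamma_1\gamma_{n+1}$, one of
  the two directions of motion decreases the area of the triangle
  $\gamma_{n+1}\gamma_0\gamma_1$, and with it the total area.
\end{proof}

\subsection{Bound on the diameter of the support}

\begin{lem}
  \label{lem:diameter}
  Let $\rho$ be minimal under reweighting, with $2E(\rho)<A$. Then
  $\diam(\supp\rho)\le N(m(\rho))\,r$.
\end{lem}

\begin{proof}
  Let $n=N(m(\rho))+1$, and suppose that there are $x,y\in\supp\rho$ with
  $|x-y|>(n-1)r$. Put $\omega=(y-x)/|y-x|$, and choose $a\in\R$ with
  $x\cdot\omega<a$ and $a+(n-1)r<y\cdot\omega$. Partition $\R^d$ into the
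  sets
  \begin{gather*}
    S_0=\{z: z\cdot\omega\le a\},\qquad
    S_n=\{z: z\cdot\omega>a+(n-1)r\},\\
    S_k=\{z: a+(k-1)r<z\cdot\omega\le a+kr\},\qquad1\le k\le n-1,
  \end{gather*}
  and set $p_k=\rho(S_k)$. Since $x$ and $y$ are interior points of $S_0$
  and $S_n$, we have $p_0,p_n>0$.

  Points of $S_j$ and $S_k$ are more than $r$ apart when $|j-k|\ge2$.
  Applying Lemma \ref{lem:poincare} to the function equal to $f_k$ on
  $S_k$, we obtain
  \[
    m(\rho)\sum_{k=0}^np_k(f_k-\bar f)^2
    \le\sum_{k=1}^np_{k-1}p_k(f_k-f_{k-1})^2
    \qquad\text{for all }f\in\R^{n+1}.
  \]
  No $p_j$ with $0<j<n$ can vanish. If it did, the choice $f_k=0$ for
  $k\le j$ and $f_k=1$ for $k>j$ would make the right-hand side zero and
  the left-hand side positive. Hence $p\in\Delta_n$ and
  $\lambda(p)\ge m(\rho)$. Lemma \ref{lem:polygon} now gives
  $n\le N(m(\rho))$, a contradiction.
\end{proof}

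\subsection{Existence of global minimisers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  A global minimiser $\rho$ is minimal under reweighting and has
  $m(\rho)=m$. So \eqref{eq:main} follows from Lemmas \ref{lem:diameter}
  and \ref{lem:N}.

  For existence we argue as in \cite{CCP}. Let $\PP_R$ be the set of
  probability measures supported in $\overline B(0,R)$. This set is
  weakly compact. The energy is weakly lower semi-continuous, because $W$
  is lower semi-continuous and bounded below. Hence $E$ attains its
  infimum $I_R\in\R\cup\{+\infty\}$ over $\PP_R$ at some $\rho_R$.

  For any $\rho\in\PP(\R^d)$, the energy of the normalised restriction of
  $\rho$ to $B(0,R)$ tends to $E(\rho)$ as $R\to\infty$, by monotone
  convergence applied to $W-\Wmin$. Thus $I_R$ decreases to $E_*$. Fix
  $S$ with $2I_S<A$, and put $R_0=N(m(\rho_S))\,r$. For $R\ge S$ the
  measure $\rho_R$ is minimal under reweighting and
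  $m(\rho_R)\ge m(\rho_S)$. By Lemma \ref{lem:diameter} its support has
  diameter at most $R_0$, so a translate of $\rho_R$ lies in $\PP_{R_0}$.
  It follows that $I_{R_0}\le I_R$ for all $R\ge S$. Hence $I_{R_0}=E_*$,
  and $\rho_{R_0}$ is a global minimiser.
\end{proof}

\subsection{Extension to local minimisers}

\begin{proof}[Proof of Corollary \ref{cor:local}]
  Let $g$ be bounded, supported in a ball of diameter $D$, and of mean
  zero with respect to $\rho$. For small $|\varepsilon|$, the probability
  measure $(1+\varepsilon g)\rho$ is obtained from $\rho$ by moving a
  mass of at most $|\varepsilon|\,\|g\|_\infty$ inside that ball. Hence
  \[
    d_q\bigl((1+\varepsilon g)\rho,\rho\bigr)^q
    \le|\varepsilon|\,\|g\|_\infty D^q .
  \]
  A $d_q$-local minimiser is therefore minimal under reweighting, and
  Lemmas \ref{lem:diameter} and \ref{lem:N} apply.
\end{proof}

\section{Examples and optimality of the bound}
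\label{sec:examples}

\subsection{Morse potentials near the stability threshold}

Fix $0<\ell_R<\ell_A$, and for $\delta\in(0,1)$ let
\begin{equation}
  \label{eq:morse}
  W(x)=(1-\delta)\Bigl(\frac{\ell_A}{\ell_R}\Bigr)^de^{-|x|/\ell_R}
  -e^{-|x|/\ell_A}.
\end{equation}
These are, up to a constant factor, the unstable Morse potentials of
\cite[Proposition 3.2]{CCP}. For $d=1$ explicit equilibria are known
\cite{BT}, and we use this case only to test the general estimate.

\begin{prop}
  \label{prop:morse}
  There are $c,C>0$, depending only on $d$, $\ell_R$ and $\ell_A$, such
  that for small $\delta$ every global minimiser $\rho$ for the potential
  \eqref{eq:morse} satisfies
  \[
    \diam(\supp\rho)\le C\delta^{-(d+2)/6}\log(1/\delta).
  \]
  If $d=1$, then also $\diam(\supp\rho)\ge c\,\delta^{-1/2}$.
\end{prop}

\begin{proof}
  All constants below are positive and independent of $\delta$. Let
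  $\varphi$ be a smooth, compactly supported probability density. The
  function $\psi=\varphi*\varphi(-\,\cdot)$ is smooth and even, with
  $\psi(0)>0$. Since $\int W$ is a negative multiple of $\delta$,
  Taylor's formula for $\psi$ gives
  \[
    2E\bigl(R^{-d}\varphi(\cdot/R)\bigr)
    =R^{-d}\int W(z)\psi(z/R)\dd z
    \le R^{-d}\bigl(-c_1\delta+C_1R^{-2}\bigr).
  \]
  Taking for $R$ a large multiple of $\delta^{-1/2}$, we get
  $E_*\le-c_2\delta^{1+d/2}$. Choose $A=-c_2\delta^{1+d/2}$. As
  $W(x)\ge-e^{-|x|/\ell_A}$, condition \eqref{eq:range} holds with
  $r=\ell_A\log(1/|A|)$, and $m\ge|A|$. Theorem \ref{thm:main} gives the
  upper bound.

  For $d=1$ we have $4\pi E(\rho)=\int\widehat W|\widehat\rho|^2$, where
  \[
    \widehat W(\xi)=2\ell_A\,
    \frac{\bigl((1-\delta)\ell_A^2-\ell_R^2\bigr)\xi^2-\delta}
    {(1+\ell_R^2\xi^2)(1+\ell_A^2\xi^2)} .
  \]
  For small $\delta$ the negative part of $\widehat W$ has integral at
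  most $C_3\delta^{3/2}$. Suppose that
  $\diam(\supp\rho)\le D:=c\,\delta^{-1/2}$. Then
  $|\widehat\rho(\xi)|^2\ge\cos1$ for $|\xi|\le1/D$. If $c$ is small and
  $\delta\le c^2$, the interval $[1/(2D),1/D]$ contributes at least
  $c_3D^{-3}$ to the integral, with $c_3$ independent of $c$. For small
  $c$ this forces $E(\rho)>0>E_*$, so $\rho$ is not a minimiser.
\end{proof}

In dimension one, Theorem \ref{thm:main} thus gives the true order
$\delta^{-1/2}$ up to a logarithm. With the same choices,
\eqref{eq:old} gives $\delta^{-3/2}\log(1/\delta)$.

\subsection{Potentials with the largest minimisers}

We shall prescribe the potential on the set of distances between finitely
many points of a line, and make it very large elsewhere. The next lemma
shows that, for generic points, no other large configuration in $\R^d$
can be built from these distances. It is essential that the constant $L$
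does not depend on the number of points.

\begin{lem}
  \label{lem:rigid}
  Let $T\subset\R$ be a finite set which is algebraically independent
  over $\Q$. Put $\mathcal D=\{|t-t'|: t,t'\in T\}$ and
  $L=(d+1)^{4(d+1)}$. If a finite set $Y\subset\R^d$ has more than $L$
  points, and all its distances belong to $\mathcal D$, then $Y$ is
  isometric to a subset of $T$.
\end{lem}

\begin{proof}
  \underline{Step 1: $Y$ lies on a line.} Suppose that the affine hull of
  $Y$ has dimension $k\ge2$. After a translation, there are
  $y_0=0,y_1,\dots,y_k\in Y$ such that $y_1,\dots,y_k$ is a basis of the
  span $H$ of $Y$. Choose $T_0\subset T$, with at most $k(k+1)$ elements,
  such that all the distances $|y_i-y_j|$ belong to
  $\mathcal D_0=\{|t-t'|: t,t'\in T_0\}$. This set has at most $(d+1)^4$
  elements.

  A point of $H$ is determined by its distances to $y_0,\dots,y_k$. So at
  most $L$ points of $Y$ have all these distances in $\mathcal D_0$, and
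  there is $z\in Y$ for which one of them is $|t_*-t|$, with
  $t_*\in T\setminus T_0$ and $t\in T\setminus\{t_*\}$.

  Let $\mathbb K=\Q(T\setminus\{t_*\})$. This field contains all the
  products $y_i\cdot y_j$, and $t_*$ is transcendental over it. For
  $0\le i\le k$ we can write $|z-y_i|^2=s_i(t_*)$, where the polynomial
  $s_i\in\mathbb K[\tau]$ is either constant or of the form
  $(\tau-\sigma_i)^2$ with $\sigma_i\in T\setminus\{t_*\}$. At least one
  $s_i$ is of the second kind. For $\tau\in\R$ define $\zeta(\tau)\in H$
  by the linear system
  \begin{equation}
    \label{eq:zeta}
    2\,\zeta(\tau)\cdot y_i=s_0(\tau)+|y_i|^2-s_i(\tau),
    \qquad1\le i\le k.
  \end{equation}
  Then $\zeta(t_*)=z$, and the coordinates of $\zeta$ in the basis
  $y_1,\dots,y_k$ belong to $\mathbb K[\tau]$. The polynomial
  $|\zeta|^2-s_0\in\mathbb K[\tau]$ vanishes at $t_*$, so it vanishes
  identically. Together with \eqref{eq:zeta}, this gives
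  \[
    |\zeta(\tau)-y_i|^2=s_i(\tau)
    \qquad\text{for all }\tau\in\R\text{ and }0\le i\le k.
  \]
  Since some $s_i$ has degree two, $\zeta$ has degree one, and so it
  parametrises a line. Then every $s_i$ has degree two, and
  $\zeta(\sigma_i)=y_i$ for all $i$. The points $y_0,\dots,y_k$ are thus
  collinear, which contradicts $k\ge2$.

  \medskip
  \underline{Step 2: subsets of a line.} We may now assume
  $0\in Y\subset\R$. By linear independence, each non-zero element of $Y$
  equals $t-t'$ for a unique pair $(t,t')$ of distinct elements of $T$.
  If $(t,t')$ and $(s,s')$ are two of these pairs, then $t-t'-s+s'$ lies
  in $T-T$. This forces $t=s$ or $t'=s'$, since otherwise the absolute
  values of its coefficients would add up to $4$.

  So any two of the pairs agree in one entry. If two distinct pairs have
  the same first entry, every other pair has that first entry too, as it
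  cannot agree with both in the second. The same holds with the entries
  exchanged. Hence $Y\subset t-T$ or $Y\subset T-t$ for some $t\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
  Let $n=N(m_0)$. By Lemma \ref{lem:N} there is $p\in\Delta_n$ with
  $\lambda(p)>m_0$.

  \medskip
  \underline{Step 1: a quadratic form maximised at $p$.} With
  $p_{-1}=p_{n+1}=0$, define
  \[
    c_k=\frac{m_0-p_{k-1}-p_{k+1}}{p_k},\qquad
    Q(w)=\sum_{k=0}^nc_kw_k^2+2\sum_{k=1}^nw_{k-1}w_k .
  \]
  Let $w\in\R^{n+1}$ have non-negative entries with sum $1$, and put
  $f_k=w_k/p_k$, so that $\bar f=1$. By \eqref{eq:gap},
  \begin{align*}
    Q(w)&=m_0\sum_{k=0}^np_kf_k^2
    -\sum_{k=1}^np_{k-1}p_k(f_k-f_{k-1})^2\\
    &\le m_0-\bigl(\lambda(p)-m_0\bigr)\sum_{k=0}^np_k(f_k-1)^2 .
  \end{align*}
  Therefore
  \begin{equation}
    \label{eq:Q}
    Q(w)\le m_0,\quad\text{with equality if and only if }w=p.
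  \end{equation}
  Taking for $w$ a coordinate vector shows that $c_k\le m_0<1$.

  \medskip
  \underline{Step 2: a singular radial potential.} Let $L$ be as in Lemma
  \ref{lem:rigid}, and fix $b\ge L$ such that $b+c_k\ge0$ for all $k$.
  Since $c_k<1$, there is an integer $h\ge2$ such that
  \[
    \beta_k:=\frac{hc_k+b}{h-1}\le1\qquad\text{for }0\le k\le n.
  \]
  These numbers satisfy
  \begin{equation}
    \label{eq:beta}
    \beta_k+b\ge0,\qquad\beta_k-\frac{\beta_k+b}{h}=c_k .
  \end{equation}
  Fix $\eta>0$ with $(3n+2)\eta<\varepsilon$. Choose algebraically
  independent real numbers $t_{k,i}$, for $0\le k\le n$ and $1\le i\le h$,
  with
  \[
    |t_{k,i}-k(1-3\eta)|<\eta .
  \]
  This can be done one number at a time, since only countably many values
  are excluded at each stage. Let $T$ be the set of these numbers, and
  let $\mathcal D$ be its set of distances, including $0$. Distinct
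  two-element subsets of $T$ give distinct distances, so we may define
  \[
    V(x)=
    \begin{cases}
      b&\text{if }x=0,\\
      -\beta_k&\text{if }|x|=|t_{k,i}-t_{k,j}|\text{ with }i\ne j,\\
      -1&\text{if }|x|=|t_{k,i}-t_{l,j}|\text{ with }|k-l|=1,\\
      0&\text{if }|x|=|t_{k,i}-t_{l,j}|\text{ with }|k-l|\ge2,\\
      +\infty&\text{if }|x|\notin\mathcal D.
    \end{cases}
  \]
  Note that $V\ge-1$, and that $|x|<1$ in the first three cases.

  \medskip
  \underline{Step 3: the minimisers of $E_V$.} We claim that
  $\min E_V=-m_0/2$, and that the support of every minimiser has diameter
  greater than $n-\varepsilon$.

  Let $E_V(\mu)<+\infty$ and $Y=\supp\mu$. The set $\{V=+\infty\}$ is
  open, so all distances in $Y$ belong to $\mathcal D$. In particular $Y$
  is bounded and uniformly separated, hence finite. If $Y$ has at most
  $L$ points, then
  \[
    2E_V(\mu)\ge b\sum_{y\in Y}\mu(\{y\})^2-1\ge\frac bL-1\ge0 .
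  \]
  Otherwise Lemma \ref{lem:rigid} identifies $Y$ with a subset of $T$.
  Let $w_{k,i}$ be the mass of $\mu$ at $t_{k,i}$, and let
  $w_k=\sum_iw_{k,i}$. Using $\sum_iw_{k,i}^2\ge w_k^2/h$, then
  \eqref{eq:beta} and \eqref{eq:Q}, we find
  \[
    -2E_V(\mu)
    =\sum_{k=0}^n\Bigl(\beta_kw_k^2-(\beta_k+b)\sum_{i=1}^hw_{k,i}^2\Bigr)
    +2\sum_{k=1}^nw_{k-1}w_k
    \le Q(w)\le m_0 .
  \]
  Both inequalities are equalities when $T$ is placed on a line in $\R^d$
  and $w_{k,i}=p_k/h$. Conversely, equality forces $w=p$, so that
  $w_0,w_n>0$ and
  \[
    \diam Y\ge n(1-3\eta)-2\eta>n-\varepsilon .
  \]
  This proves the claim.

  \medskip
  \underline{Step 4: smoothing.} Choose a smooth radial function
  $W_0\ge-1$, supported in the open unit ball, which equals $V$ wherever
  $|x|\in\mathcal D$. A finite sum of radial bumps with disjoint supports
  will do. For $j\ge1$ set
  \[
    W_j=W_0+jP,\qquad P(x)=\prod_{s\in\mathcal D}\bigl(|x|^2-s^2\bigr)^2 .
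  \]
  Each $W_j$ is smooth and radial, and increases strictly to $+\infty$
  with $|x|$ outside a ball. The sequence $(W_j)$ increases pointwise to
  $V$. We have $W_j\ge-1$ everywhere, $W_j\ge0$ for $|x|>1$, and
  $2\inf E_{W_j}\le2\min E_V=-m_0$. So $W_j$ satisfies Hypotheses
  \ref{hyp:lsc} and \ref{hyp:unstable}, as well as statement (i).

  It remains to show that (ii) holds for some $j$. If not, each $E_{W_j}$
  has a global minimiser $\rho_j$ whose support has diameter at most
  $n-\varepsilon$. After translations, a subsequence converges weakly to
  some $\rho\in\PP(\R^d)$, and $\diam(\supp\rho)\le n-\varepsilon$. For
  fixed $i$ we have, along this subsequence,
  \[
    E_{W_i}(\rho)\le\liminf_{j\to\infty}E_{W_i}(\rho_j)
    \le\liminf_{j\to\infty}E_{W_j}(\rho_j)\le-\frac{m_0}{2}.
  \]
  Letting $i\to\infty$, monotone convergence gives $E_V(\rho)\le-m_0/2$.
  This contradicts Step 3.
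\end{proof}

\begin{rem}
  Growth at infinity is not needed for optimality. If $P$ is replaced by
  $e^{-|x|^2}P$ in Step 4, the same argument gives radial potentials in
  the Schwartz class, with $A=W_\infty=0$, for which statements (i) and
  (ii) of Theorem \ref{thm:optimal} hold.
\end{rem}

\end{document}
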